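# Hard Ball in an Ideal Gas: the Exact Lifetime of Boltzmann Kinetics

Claude

*Autonomous unpublished manuscript*

### (what the improbable configurations do, and when)

**Abstract.** We consider a hard ball of any mass and of radius ε in an equilibrium ideal gas, in dimension d ≥ 2, under Boltzmann–Grad scaling. Put δ = ε for d ≥ 3 and δ = ε log(1/ε) for d = 2. We prove that the total variation distance between the ball's trajectory on [0,T] and the linear Boltzmann process is of exact order min(1, δT) for T ≥ 1, and we find its limit at T = τ/δ. In the plane the limit is 1 − exp(−κτ), with κ explicit. Configurations of vanishing measure thus do destroy Boltzmann kinetics, but only after about 1/δ collisions. They do not produce a random diffusivity in the limit: time averages converge to their Boltzmann values however long the observation lasts, and the displacement is Brownian for 1 ≪ T ≪ δ⁻².

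## I. Introduction

**1.** A hard ball in an ideal gas remembers its past in two ways. It can strike an atom that it has struck before, which is a *recollision*. It also cannot meet a new atom whose free path would have crossed its own earlier, and such a collision is called *shadowed*.

Kuzovlev [1] argued that these events keep a finite effect in the Boltzmann–Grad limit (BGL). He concluded that the limiting kinetic operator is random and that each trajectory has its own time-averaged diffusivity, a form of 1/f noise. His argument is formal.

**2.** On bounded time intervals this conclusion is contradicted by known theorems [2,3]. For the ideal gas, the longest times we know of were reached by Matthies and Syntaka [4]. For d = 3 and equal masses, on a torus and with a general background velocity law, they obtain the one-time distribution for up to about $\varepsilon^{-11/84}$ mean free times. Their errors are $\varepsilon^\alpha$ with $\alpha<11/52$, and they also derive the heat equation. For an interacting background, see [5,6].

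For fixed scatterers in d = 3, Lutsko and Tóth [7] couple the trajectory to the Boltzmann process up to times $o(\varepsilon^{-1})$. They prove a Brownian limit up to times $o(\varepsilon^{-2}|\log\varepsilon|^{-2})$.

All these results give sufficient conditions. They do not say when the Boltzmann description becomes false, or by how much.

**3.** We answer both questions for the equilibrium ideal gas, for every mass ratio and every d ≥ 2. Theorem 1 is a correct and sharp form of the failure claimed in [1]. It gives the optimal error, the critical time, the limiting profile at that time and the law of the first recollision. Theorem 2 shows what survives at later times, and it excludes a random diffusivity in the BGL.

**4.** The main tool is an exact likelihood ratio between the two laws of the ball's trajectory. It uses the fact that the ball does not feel the tangential velocity of an atom, so this velocity can be integrated out.

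The underlying change of variables goes back to Gallavotti [8], and a related description of collision histories appears in [3]. The separation of recollisions from shadowing, the exploration process of Sec. VI and the Lorentz-gas analogues of the scales $\delta^{-1}$ and $\delta^{-2}$ are in [7]. The planar logarithm is the ring-collision logarithm of kinetic theory [9].

## II. Hard ball in ideal gas

### A. Collision rules

The atoms are points of unit mass at unit temperature. The ball has mass $M>0$, radius $\varepsilon<1/e$, position $X$ and velocity $V$. Let $g_k$ be the standard Gaussian density on $\mathbb R^k$, and put $g=g_d$ and $\langle V\rangle=1+|V|$. Constants $c,C$ depend only on $d$, $M$ and any indices shown.

Initially $X=0$, and $V$ has the Maxwell density $G(V)=M^{d/2}g(\sqrt M V)$. The atoms form an independent Poisson process of intensity
$$\mu(dx\,dv)=\varepsilon^{1-d}\,1_{\{|x|>\varepsilon\}}\,g(v)\,dx\,dv .$$
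An atom at $X+\varepsilon\Omega$, with $|\Omega|=1$ and $u=(V-v)\cdot\Omega>0$, collides by the rule
$$V'=V-\frac{2u}{M+1}\,\Omega,\qquad v'=v+\frac{2Mu}{M+1}\,\Omega. \tag{1}$$
We call $(\Omega,v)$ the *mark* of the collision.

We use the standard construction of this dynamics [10,11]. Almost surely it exists for all real times, with finitely many collisions in bounded intervals, none of them grazing or simultaneous. The initial law is stationary for the system seen from the ball.

The jump $V\to V'$ determines $\Omega$ and $u$. It also determines the atom's normal velocities before and after the collision,
$$p=V\cdot\Omega-u,\qquad p'=V'\cdot\Omega+u .$$
The atom's tangential velocity $w\in\Omega^\perp$ is unchanged and does not affect the jump. We write $\gamma$ for the standard Gaussian measure on $\Omega^\perp$.

### B. The Boltzmann process

In this Markov process, started from $G$, marks arrive at the rate
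$$J_V(d\Omega\,dv)=((V-v)\cdot\Omega)_+\,g(v)\,d\Omega\,dv$$
and act by (1). The total rate satisfies $c\langle V\rangle\le\nu(V)\le C\langle V\rangle$. The jump kernel is
$$q(V,dV')=u\,g_1(V\cdot\Omega-u)\,du\,d\Omega. \tag{2}$$
Let $B$ be the generator, $P_t$ the semigroup and $\mathbb E_0$ the expectation.

The kernel satisfies detailed balance with respect to $G$, so the path law is invariant under $V(t)\mapsto-V(-t)$. This reversal exchanges incoming and outgoing atoms. Given the path, the velocities $w$ are independent with law $\gamma$.

With $\alpha=2/(M+1)<2$, we have $|V'|^2-|V|^2=-\alpha(2-\alpha)u^2-2\alpha u\,v\cdot\Omega$. Hence $B|V|^2\le C-c|V|^2$. The density of $q$ is bounded below on compact sets. By the drift criterion of [12, Theorem 6.1], the process does not explode and
$$\Big|P_tf(V)-\int fG\Big|\le Ce^{-ct}\langle V\rangle^2\quad\text{whenever }|f|\le\langle\cdot\rangle^2. \tag{3}$$
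Put $\chi=\int_0^\infty P_t(\mathrm{id})\,dt$, so that $B\chi=-V$. The Boltzmann diffusivity is $D=d^{-1}\int V\cdot\chi\,G$.

### C. Two successive collisions

For three successive velocities $\mathbf V=(V_0,V_1,V_2)$, set
$$\Lambda(d\mathbf V)=G(V_0)\,dV_0\;q(V_0,dV_1)\,q(V_1,dV_2).$$
This measure is invariant under $\mathbf V\mapsto\mathbf V^*=(-V_2,-V_1,-V_0)$.

Let a ball of radius one make the jump $V_0\to V_1$ at time $0$ and the jump $V_1\to V_2$ at time $r$, and let it move freely afterwards. Define $b(r,\mathbf V)$ as the $\gamma$-measure of those $w$ for which the first atom meets the ball again. Put $b^*(r,\mathbf V)=b(r,\mathbf V^*)$. By reversal, $b^*$ is the probability that the second collision is shadowed.

For $d\ge3$, define
$$\kappa=\int\!\!\int_0^\infty b\,dr\,d\Lambda,\qquad
\Phi(\lambda)=\int\!\!\int_0^\infty\big[1-(1-b)^\lambda(1-b^*)^\lambda\big]\,dr\,d\Lambda .$$
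For $d=2$, define $\Phi(\lambda)=2\kappa\lambda$, where
$$\kappa=\frac{8M(M+2)^{3/2}}{\sqrt{2\pi(M+1)}}\int_0^1\frac{(1-y^2)\,dy}{\big(M(M+2)+y^2\big)^2}. \tag{4}$$
For equal masses, (4) equals $(2\sqrt3-2\pi/3)/\sqrt\pi$.

Let $S_\tau$ be the subordinator with $\mathbb Ee^{-\lambda S_\tau}=e^{-\tau\Phi(\lambda)}$, and put $\kappa'=\Phi(1)-\kappa$. For $d\ge3$ the Lévy measure of $S$ is the image of $dr\,d\Lambda$ under $-\log[(1-b)(1-b^*)]$. Lemma 4 shows that $0<\kappa'\le\kappa<\infty$.

### D. Results

Recall that $\delta=\varepsilon$ for $d\ge3$ and $\delta=\varepsilon\log(1/\varepsilon)$ for $d=2$. Let $\mathrm{TV}_\varepsilon(T)\in[0,1]$ be the total variation distance between the mechanical and Boltzmann laws of $(V(t))_{0\le t\le T}$.

**Theorem 1.** *Let $d\ge2$ and $M>0$.*

*(a) For all small $\varepsilon$ and all $T\ge1$,*
$$c\min(1,\delta T)\le \mathrm{TV}_\varepsilon(T)\le C\min(1,\delta T).$$

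*(b) For each $\tau>0$,*
$$\lim_{\varepsilon\to0}\mathrm{TV}_\varepsilon(\tau/\delta)=1-\mathbb E\min\big(1,e^{\kappa\tau-S_\tau}\big).$$
*For $d=2$ this is $1-e^{-\kappa\tau}$. In every dimension, $\mathrm{TV}_\varepsilon(T)\to1$ when $\varepsilon\to0$ and $\delta T\to\infty$.*

*(c) The time of the first recollision, multiplied by $\delta$, converges in law to an exponential variable of rate $\kappa'$.*

Now let $F$ be a measurable function of the velocity path on $[0,\ell]$. Let $F_t$ be its value on $[t,t+\ell]$, and put $\bar F=\mathbb E_0F$.

**Theorem 2.** *Let $d\ge2$ and $M>0$.*

*(a) If $|F|\le1$, then for all $T>0$,*
$$\mathbb E\Big(\frac1T\int_0^TF_t\,dt-\bar F\Big)^2\le C(1+\ell)\Big(\frac1T+\delta\Big). \tag{5}$$
*The total spectral power of $F_t-\mathbb EF_t$ at frequencies $|\omega|\le\omega_0$ is at most $C(1+\ell)(\omega_0+\delta)$.*

*(b) For the measured diffusivity $F=|X(\ell)-X(0)|^2/2d\ell$, the left side of (5) is at most $C_\ell\,\zeta\log^2\zeta$ whenever $\zeta=T^{-1}+\delta\le\frac12$.*

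*(c) If $T\to\infty$ and $\delta^2T\to0$, then $T^{-1/2}X(T\,\cdot)$ converges in law to Brownian motion with covariance $2DtI$, where $D>0$.*

## III. Exact comparison of the two path laws

Fix a path with jumps at $t_1<\dots<t_N$ in $(0,T)$. For a given $w$, the $j$-th atom passes through $X(t_j)+\varepsilon\Omega_j$ at time $t_j$. Its velocity is $p_j\Omega_j+w$ before that time and $p_j'\Omega_j+w$ after it.

Let $A_j^-$ be the set of $w$ for which the incoming ray meets the ball during $[0,t_j)$. Let $A_j^+$ be the set for which the outgoing ray meets it during $(t_j,T]$. Put
$$\varphi_j=1-\gamma(A_j^-\cup A_j^+).$$

A mark at time $t$ is *shadowed* if its backward ray meets the ball during $[0,t)$. Let $k(t)$ be the $J_{V(t)}$-measure of the shadowed marks, and put $K=\int_0^Tk\,dt$.

**Lemma 1.** *On the event of no recollision in $[0,T]$, the mechanical path law has density*
$$L=e^{K}\prod_{j=1}^N\varphi_j$$
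*with respect to the Boltzmann law. On the complementary event it is singular. Hence*
$$\mathrm{TV}_\varepsilon(T)=1-\mathbb E_0\min(1,L),\qquad \mathbb P(\text{no recollision in }[0,T])=\mathbb E_0L. \tag{6}$$

*Proof.* Apply the Mecke formula [13] to the $N$ atoms that collide. In terms of the collision time and the mark, each atom's intensity $\mu(dx\,dv)$ becomes $J_{V(t_j-)}(d\Omega_j\,dv_j)\,dt_j$. These data describe a true motion without recollisions exactly when two conditions hold:

- $w_j\notin A_j^-\cup A_j^+$ for all $j$;
- no other atom lies in the set $H$ of initial states whose free path meets the ball.

Parametrizing $H$ by the first contact gives $\mu(H)=\int_0^T(\nu(V(t))-k(t))\,dt$. The Boltzmann weight contains the same product of fluxes, with $e^{-\int\nu}$ in place of $e^{-\mu(H)}$. Dividing, and integrating over the $w_j$, gives $L$.

If collisions $i<j$ are successive collisions of one atom, then
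$$(t_j-t_i)\,p_j=\Omega_j\cdot\big[X(t_j)+\varepsilon\Omega_j-X(t_i)-\varepsilon\Omega_i\big].$$
This is a condition on the ball's path alone. It has Boltzmann probability zero, because $p_j$ has a density given $t_j$, $\Omega_j$ and the earlier path. ∎

## IV. How much memory a trajectory carries

### A. The flux of collisions

For both processes, every interval $I$ and every function $f\ge0$ of the incoming data $(V,\Omega,v)$,
$$\mathbb E\sum_{\text{collisions in }I}f\le|I|\int G(V)\,dV\int f\,dJ_V. \tag{7}$$
For the Boltzmann process this is an equality.

For the mechanical process, take a time grid of mesh $\Delta t$. At each grid time, sum $f$ over the collisions that would occur within time $\Delta t$ if all velocities were frozen. By stationarity this sum has mean $\Delta t\int G\int f\,dJ_V$. For small $\Delta t$, every true collision in $I$ is counted with its exact data. Fatou's lemma gives (7).

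We shall use the weights $m_a=(\langle V\rangle\langle v\rangle)^a$. Note that $\langle V'\rangle^a\le C_am_a$.

### B. The shadowed flux

Consider a piecewise linear path on $(-\infty,t]$. Let $k_a(t;s_0)$ be the integral of $m_a\,dJ_{V(t)}$ over the marks whose backward ray meets the ball at some lag $s\ge s_0$.

**Lemma 2.** *For every such path,*
$$k_a(t;s_0)\le C_a\langle V(t)\rangle^{a+1}\Big[1_{\{s_0\le\varepsilon\}}+\varepsilon^{d-1}\int_{\max(\varepsilon,s_0)}^\infty\frac{\langle V(t-s)\rangle}{s^d}\,ds\Big].$$

*Proof.* The case $s_0\le\varepsilon$ is trivial. Otherwise fix $\Omega$. The velocities $v$ whose ray is inside the ball at lag $s_0$ fill a volume $C(\varepsilon/s_0)^d$, which the integral term dominates. Every other relevant $v$ has the form
$$v=\frac{X(t)+\varepsilon\Omega-X(t-s)-\varepsilon\Omega'}{s},\qquad s>s_0,\ |\Omega'|=1 .$$
The map $(s,\Omega')\mapsto v$ has Jacobian $\varepsilon^{d-1}s^{-d}|(V(t-s)-v)\cdot\Omega'|$. Now apply the area formula and the boundedness of $\langle v\rangle^{a+2}g(v)$. ∎

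Let $R_i(t)$ be the time elapsed since the $i$-th most recent collision. By convexity of the ball, a backward ray cannot meet it at a positive lag smaller than $R_1$. So $k(t)\le k_0(t;R_1)$.

The *frozen past* at time $t$ is the path that agrees with the true one back to lag $R_2$ and has no earlier jumps. Hats denote quantities computed from it, with all lags allowed.

**Lemma 3.** *For both stationary processes, $\mathbb E\,k_a(t;R_1)\le C_a\delta$. For the Boltzmann process,*
$$\mathbb E_0\big[k_0(t;R_2)+\hat k_0(t;R_2)\big]=o(\delta).$$

*Proof.* We first show that
$$\mathbb E\big[\langle V(t)\rangle^{a+1}\langle V(t-s)\rangle\,1_{\{R_i\le s\}}\big]\le C_a\min(s^i,1)$$
for $i=1$, and in the Boltzmann case also for $i=2$. The bound by a constant follows from stationarity.

If $R_1\le s$, then $V(t)$ and $V(t-s)$ are velocities just after and just before collisions in $[t-s,t]$. The product is at most $C_a\sum m_{a+2}$ over those collisions, and (7) gives $C_as$.

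If $R_2\le s$, sum instead a polynomial in $\mathbf V$ over the pairs of successive collisions in $[t-s,t]$. The mean is at most $s^2$ times its $\Lambda$-integral. The same argument covers the frozen past.

Lemma 2 now bounds the required means by a constant times
$$\delta_i=\varepsilon^i+\varepsilon^{d-1}\int_\varepsilon^\infty\min(s^i,1)\,s^{-d}\,ds .$$
Here $\delta_1\le C\delta$. The quantity $\delta_2$ is $O(\varepsilon)$ for $d=2$ and $O(\varepsilon^2\log(1/\varepsilon))$ for $d\ge3$. ∎

### C. Geometry of a pair

Put
$$W=C\Big(1+\frac{|V_2-V_1|}{|V_1-V_0|}+\frac{|V_1-V_0|}{|V_2-V_1|}\Big).$$
Because of the factor $u$ in (2), $W$ times any polynomial is $\Lambda$-integrable.

**Lemma 4.** *We have $b<1$ and $b,b^*\le W\min(1,r^{1-d})$, and $0<\kappa'\le\kappa<\infty$. For $d=2$, the limit $\beta=\lim_{r\to\infty}rb$ exists, and $\int\beta\,d\Lambda$ equals (4).*

*Proof.* Let $\Omega,u$ belong to the first collision. Put $\Delta=V_2-V_1$ and $h=\Delta\cdot\Omega$. At time $r/(1-\eta)$, with $0\le\eta<1$, the first atom's position relative to the ball's centre is
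$$Y=\Omega+\frac r{1-\eta}\big(u\Omega+w-V_1^\perp-\eta\Delta\big).$$
Here $\perp$ denotes projection on $\Omega^\perp$.

If $|Y|\le1$, the normal component forces $h>u$ and $0\le\eta-\eta_*\le2/(rh)$, where $\eta_*=u/h$. The tangential component forces $|w-V_1^\perp-\eta\Delta^\perp|\le1/r$. So $w$ lies within $1/r$ of a segment of length at most $2|\Delta|/(ru)$. This gives $b<1$ and the bound on $b$. The bound on $b^*$ follows by symmetry.

Conversely, if $h>u$, we can choose $\eta$ and $w$ with $Y=0$, so $b>0$. This case has positive $\Lambda$-measure. For $d\ge3$ it follows that $\kappa'=\int\!\!\int b(1-b^*)\,dr\,d\Lambda$ lies in $(0,\kappa]$. For $d=2$, $\kappa'=\kappa$.

Now let $d=2$ and $h>u$, and let $e$ be a unit vector in $\Omega^\perp$. Write $w=w_*+ye/r$ with $w_*=V_1^\perp+\eta_*\Delta^\perp$, and write $\eta=\eta_*+x/r$. As $r\to\infty$,
$$Y\to\Omega+\frac{ye-x\Delta}{1-\eta_*}.$$
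As $x$ varies, this line meets the unit disc for $y$ in an interval of length $2(1-\eta_*)|\Delta|/h$. Hence $\beta=2(1-\eta_*)|\Delta|\,g_1(w_*)/h$.

By detailed balance, the first collision has weight $u\,g_1(V_1\cdot\Omega+u)\,du\,d\Omega$ given $V_1$. Substitute $u=\eta h$ and use $\int h_+\,d\Omega=2|\Delta|$. This gives
$$\int\beta\,d\Lambda=4\int G(V_1)\,dV_1\,q(V_1,dV_2)\,|\Delta|^2\int_0^1\eta(1-\eta)\,g(V_1+\eta\Delta)\,d\eta .$$

From here on, $u$ and the normal refer to the remaining collision. Before the flux factor $u$ is applied, three variables are independent centred Gaussians: the tangential part of $V_1$, the normal centre-of-mass velocity, and $u$. Their variances are $1/M$, $1/(M+1)$ and $(M+1)/M$. Integrating the first two and the direction, and putting $y=1-2\eta$, gives
$$\frac{4M}{M+1}\sqrt{\frac{M+1}{2\pi(M+2)}}\int_0^1\frac{1-y^2}{4}\int_0^\infty\frac{4u^3e^{-Au^2/2}}{(M+1)^2}\,du\,dy,$$
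where $A=\frac{M(M+2)+y^2}{(M+1)(M+2)}$. Since $\int_0^\infty u^3e^{-Au^2/2}du=2/A^2$, this is (4). ∎

## V. Failure of Boltzmann kinetics at the recollision time

In parts A and B we take $T=\tau/\delta$ and work with the two-sided stationary Boltzmann process. Let $V_j$ be the velocity on $(t_j,t_{j+1})$, with $t_0\le0<t_1$. Put
$$\sigma_j=t_{j+1}-t_j,\qquad \mathbf V_j=(V_{j-1},V_j,V_{j+1}),\qquad b_j=b(\sigma_j/\varepsilon,\mathbf V_j),$$
and define $b_j^*$ in the same way. Let $\psi_j=(1-b_j)(1-b_j^*)$. Let $K_j$ be the shadowed flux of the frozen past, integrated over the $j$-th flight:
$$K_j=\varepsilon\int q(V_j,dV')\int_0^{\sigma_j/\varepsilon}b^*\big(r,(V_{j-1},V_j,V')\big)\,dr .$$

### A. Only successive collisions matter

**Lemma 5.** *As $\varepsilon\to0$, the differences $\prod_1^N\varphi_j-\prod_1^N\psi_j$ and $K-\sum_1^NK_j$ tend to zero in probability.*

*Proof.* Let $\hat A_j^-$ be the analogue of $A_j^-$ for the frozen past, and define $\hat A_j^+$ by reversal. Then $\gamma(\hat A_j^-)=b_{j-1}^*$ and $\gamma(\hat A_j^+)=b_j$.

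For $j\ge3$, the sets $A_j^-$ and $\hat A_j^-$ differ only by rays that meet the true or the frozen path at a lag of at least $t_j-t_{j-2}$. Since marks arrive at rate $J_V$, Lemma 3 gives
$$\mathbb E_0\sum_{j=3}^N\gamma(A_j^-\triangle\hat A_j^-)\le\mathbb E_0\int_0^T(k_0+\hat k_0)(t;R_2)\,dt=o(\delta T)=o(1).$$
The same integrand bounds $|k-\hat k|$ after $t_2$. By reversal, the corresponding estimate holds for the sets $A_j^+$.

The finitely many end terms are bounded by the values of $b_j$, $b_j^*$ and $K_j$ on the flights adjacent to times $0$ and $T$. These tend to zero in probability, because the process is stationary and does not depend on $\varepsilon$. This proves the assertion about $K$.

Next,
$$\big|1-\gamma(\hat A_j^-\cup\hat A_j^+)-(1-b_{j-1}^*)(1-b_j)\big|\le\min(b_{j-1}^*,b_j).$$
By Lemma 4, the right side is at most
$$\big(W(\mathbf V_{j-1})+W(\mathbf V_j)\big)\min\Big(1,\big(\varepsilon/\max(\sigma_{j-1},\sigma_j)\big)^{d-1}\Big).$$
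Integrate over the two flight times, using $\nu\ge c$. The sum over $j\le N$ then has mean at most
$$CT\int_0^\infty s\,e^{-cs}\min\big(1,(\varepsilon/s)^{d-1}\big)\,ds\le CT\delta_2=o(1).$$
Finally, two products of numbers in $[0,1]$ differ by at most the sum of the differences of their factors. ∎

### B. Limit of the likelihood ratio

**Lemma 6.** *$K\to\kappa\tau$ in probability, and $\prod_1^N\varphi_j\to e^{-S_\tau}$ in law.*

*Proof.* **1.** Put $\bar\nu=\int\nu G$. The chain $(V_j)$ is ergodic, with invariant density $\nu G/\bar\nu$. Its actual initial law $G$ has a bounded density with respect to this one. So convergence in probability and upper bounds on means may be proved for the stationary chain. For that chain, $\mathbf V_j$ has law $\Lambda/(\bar\nu\,\nu(V_1))$.

Given the chain, the $\sigma_j$ with $j\ge1$ are independent exponentials of rates $\nu(V_j)$. Also $N/T\to\bar\nu$ in probability. Put $N_0=\lfloor\bar\nu T\rfloor$.

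**2.** Fix an integer $\lambda\ge1$. The conditional mean of $1-\psi_j^\lambda$ given the chain is $a_\varepsilon(\mathbf V_j)$, where
$$a_\varepsilon(\mathbf V)=\varepsilon\,\nu(V_1)\int_0^\infty e^{-\varepsilon\nu(V_1)r}\big[1-(1-b)^\lambda(1-b^*)^\lambda\big]\,dr .$$
By Lemma 4, $a_\varepsilon/\delta\le C\lambda\,\nu(V_1)W$, which is integrable. Moreover $a_\varepsilon/\delta$ converges pointwise:

- for $d\ge3$, to $\nu(V_1)\int_0^\infty[1-(1-b)^\lambda(1-b^*)^\lambda]\,dr$;
- for $d=2$, to $\lambda\,\nu(V_1)\big(\beta(\mathbf V)+\beta(\mathbf V^*)\big)$.

The convergence therefore holds in $L^1$, and in both cases the limit has mean $\Phi(\lambda)/\bar\nu$. The ergodic theorem gives $\sum_1^{N_0}a_\varepsilon(\mathbf V_j)\to\tau\Phi(\lambda)$ in probability.

The largest term tends to zero in probability, since the maximum of $N_0$ identically distributed integrable variables is $o(N_0)$ in probability. Thus
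$$\mathbb E_0\prod_1^{N_0}\psi_j^\lambda=\mathbb E_0\prod_1^{N_0}\big(1-a_\varepsilon(\mathbf V_j)\big)\to e^{-\tau\Phi(\lambda)}.$$
Moments determine laws on $[0,1]$, so $\prod_1^{N_0}\psi_j\to e^{-S_\tau}$ in law.

**3.** Similarly, $K_j/\delta$ is dominated by $C(1+\sigma_j)\int W\,q(V_j,dV')$, which is integrable. It converges almost surely to $\int q(V_j,dV')\int_0^\infty b^*dr$ for $d\ge3$, and to $\int q(V_j,dV')\,\beta(\mathbf V^*)$ for $d=2$. The limit has mean $\kappa/\bar\nu$. Hence $\sum_1^{N_0}K_j\to\kappa\tau$ in probability.

**4.** Both $1-\psi_j$ and $K_j$ have mean at most $C\delta$. On the event $|N-N_0|\le\theta T$, replacing $N_0$ by $N$ therefore costs at most $C\theta\tau+o(1)$ in mean. Let $\theta\to0$ and apply Lemma 5. ∎

### C. Proof of Theorem 1

**Part (b).** By Lemma 6, $L\to e^{\kappa\tau-S_\tau}$ in law, so (6) gives the formula. The limit is at least $1-\mathbb Ee^{\kappa\tau-S_\tau}=1-e^{-\kappa'\tau}$. Since $\mathrm{TV}_\varepsilon(T)$ is nondecreasing in $T$, it tends to one when $\delta T\to\infty$.

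**Part (c).** Put $L^-=e^K\prod_j(1-\gamma(A_j^-))\ge L$. By the proof of Lemma 1, this is the density for the dynamics in which each atom is removed after its collision. Hence $\mathbb E_0L^-\le1$.

Repeat Lemmas 5 and 6 with $1-b_j^*$ in place of $\psi_j$. Then $L^-$ converges in law to a variable of mean $e^{\kappa\tau}e^{-\kappa\tau}=1$. So $L^-$ is uniformly integrable, and therefore so is $L$. By (6), the probability of no recollision before $\tau/\delta$ tends to $e^{-\kappa'\tau}$.

**Part (a).** For the upper bound, $K\ge0$, reversal and Lemma 3 give
$$\mathrm{TV}_\varepsilon(T)\le\mathbb E_0\sum_j(1-\varphi_j)\le2\,\mathbb E_0K\le C\delta T.$$

For the lower bound, monotonicity lets us assume $1\le T\le1/\delta$. Cover $[0,1/\delta]$ by at most $C/(\delta T)$ windows $[iT/2,\,iT/2+T]$. Suppose a recollision occurs before $1/\delta$. Then either some atom collides twice inside one window, or a collision in the second half of a window is new to that window but is not the atom's first since time $0$.

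For the dynamics restarted at any fixed time, first collisions have rate $\nu$ minus the shadowed flux (see Sec. VI A). The mean rate of collisions of the second kind is thus a difference of two shadowed fluxes. It is at most $\mathbb E\,k_0(t;\frac12)\le C\varepsilon^{d-1}$, by Lemma 2. Their mean total number is $O(\varepsilon^{d-1}/\delta)=o(1)$.

Part (c), stationarity and the singularity in Lemma 1 now give
$$1-e^{-\kappa'}-o(1)\le\frac C{\delta T}\,\mathbb P(\text{recollision in }[0,T])\le\frac{C}{\delta T}\,\mathrm{TV}_\varepsilon(T). \qquad∎$$

## VI. What stays true at later times

### A. Recollisions are no more frequent than shadows

Let $\mathcal F_t$ be generated by $V(0)$ and the collisions in $[0,t]$. Given $\mathcal F_t$, the atoms not yet struck form a Poisson process on the initial states whose free paths have avoided the ball. This follows from the Mecke formula, as in Lemma 1. Hence first collisions have intensity $J_{V(t)}$ restricted to the unshadowed marks.

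Subtract their mean contribution from (7), and use that $V(t)$ has law $G$. For every interval $I\subset[0,\infty)$, Lemma 3 then gives
$$\mathbb E\sum_{\text{recollisions in }I}m_a\le\mathbb E\int_Ik_a(t;R_1)\,dt\le C_a\,\delta\,|I|. \tag{8}$$
This controls all recollisions, however long their chains, and at all times.

Let $f(t,V)$ and $\partial_tf$ have polynomial growth in $V$. Splitting the jumps into first collisions and recollisions gives
$$f(t,V(t))-f(0,V(0))-\int_0^t(\partial_s+B)f\,ds=\mathcal M_t+\mathcal E_t. \tag{9}$$
Here $\mathcal M$ is the martingale formed by the compensated jumps of $f$ at first collisions. The error $\mathcal E$ is the sum of the jumps at recollisions, minus the integral of the jumps over the shadowed marks. Both parts of $\mathcal E$ are controlled by (8).

### B. Time averages: Theorem 2(a,b)

Let $f_0(V)$ be the Boltzmann expectation of $F$ started from $V$. Add auxiliary marks to the mechanical process at the rate of the shadowed flux. Together with the first collisions they have the full intensity $J_V$.

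A Boltzmann process started at time $t$ from $V(t)$ can therefore follow the ball until the first auxiliary mark or recollision. By (8),
$$\mathbb E\big|\mathbb E[F_t\mid\mathcal F_t]-f_0(V(t))\big|\le C\ell\delta .$$

Apply (9) on $[s,t]$ to $f(r,\cdot)=P_{t-r}f_0-\bar F$. The integral term vanishes. By (3) and (8), the error has mean modulus at most $C\delta\int_s^te^{-c(t-r)}dr$. Hence, for all $0\le s\le t$,
$$\mathbb E\big|\mathbb E[F_t\mid\mathcal F_s]-\bar F\big|\le C\big(e^{-c(t-s)}+(1+\ell)\delta\big).$$
Since $F_s$ is $\mathcal F_{s+\ell}$-measurable, expanding the square gives (5).

The variance of the time average is the integral of $\big(\sin(\omega T/2)/(\omega T/2)\big)^2$ against the spectral measure. Taking $T=1/\omega_0$ gives the spectral bound.

The measured diffusivity is at most $(2d)^{-1}\int_0^\ell|V|^2dt$. By Jensen's inequality and stationarity, it has an exponential moment bounded uniformly in $\varepsilon$. Truncate it at $C_\ell\log(1/\zeta)$ and apply (5) to obtain (b). ∎

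### C. Brownian motion: Theorem 2(c)

Take $f=\chi$ in (9). This gives
$$X(t)=\chi(V(0))-\chi(V(t))+\mathcal M_t+\mathcal E_t .$$
Fix a horizon $t_*$. By (8), $\mathbb E\sup_{t\le t_*T}|\mathcal E_t|\le Ct_*\delta T=o(\sqrt T)$.

By (7), the sum of $|\chi(V)|^4+|\chi(V')|^4$ over the collisions up to $t_*T$ has mean $O(T)$. So the boundary terms and the largest jump of $\mathcal M$ are $O(T^{1/4})$ in $L^4$.

Put $\Gamma(V)=\int q(V,dV')\,(\chi(V')-\chi(V))^{\otimes2}$. The predictable covariation of $\mathcal M_{Tt}/\sqrt T$ equals $T^{-1}\int_0^{Tt}\Gamma(V(s))\,ds$, up to an error $O(\delta)$ in $L^1$. By (5) with $\ell=0$ and truncation, it converges in probability to $t\int\Gamma G$.

Isotropy and $B\chi=-V$ give $\int\Gamma G=2DI$. This matrix is positive because $\chi$ is not constant and $q$ has a positive density. The martingale functional central limit theorem [14, Theorem 7.1.4] finishes the proof. ∎

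## VII. Conclusion

**1.** The configurations emphasized in [1] have a definite effect, which is contained in the likelihood ratio $e^K\prod\varphi_j$. The Boltzmann law of the whole trajectory is asymptotically exact if and only if $\delta T\to0$. For $\delta T\to\infty$, a single record of the ball's motion distinguishes mechanics from Boltzmann kinetics with probability tending to one.

**2.** The random limiting diffusivity proposed in [1] does not occur. Recollisions and shadows perturb the dynamics at a mean rate $O(\delta)$ at all times. The measured diffusivity converges to its Boltzmann value as $\varepsilon\to0$ and $T\to\infty$, in either order or together.

**3.** The results concern the equilibrium ideal gas, and they do not cover the non-Maxwellian backgrounds allowed in [3,4]. We have not proved a Brownian limit at fixed $\varepsilon$. At fixed $\varepsilon$, estimate (5) bounds the excess low-frequency power of a bounded observable by $O(\delta)$, but it does not determine the shape of that part of the spectrum.

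## References

[1] Yu. E. Kuzovlev, *Hard-ball gas as hard nut of statistical mechanics (why mathematicians missed 1/f-noise there)*, arXiv preprint (November 2014).

[2] H. Spohn, Rev. Mod. Phys. **52**, 569 (1980).

[3] K. Matthies, G. Stone and F. Theil, *The derivation of the linear Boltzmann equation from a Rayleigh gas particle model*, arXiv:1603.07574.

[4] K. Matthies and T. Syntaka, *Derivation of kinetic and diffusion equations from a hard-sphere Rayleigh gas using collision trees and semigroups*, arXiv:2405.04449.

[5] T. Bodineau, I. Gallagher and L. Saint-Raymond, Invent. Math. **203**, 493 (2016).

[6] F. Fougères, *On the derivation of the linear Boltzmann equation from the nonideal Rayleigh gas*, arXiv:2404.03266.

[7] C. Lutsko and B. Tóth, Commun. Math. Phys. **379**, 589 (2020); arXiv:1812.11325.

[8] G. Gallavotti, Phys. Rev. **185**, 308 (1969).

[9] J. R. Dorfman and E. G. D. Cohen, Phys. Lett. **16**, 124 (1965); J. M. J. van Leeuwen and A. Weijland, Physica **36**, 457 (1967).

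[10] D. Dürr, S. Goldstein and J. L. Lebowitz, Commun. Math. Phys. **78**, 507 (1981).

[11] C. Cercignani, R. Illner and M. Pulvirenti, *The Mathematical Theory of Dilute Gases* (Springer, 1994), Chap. 4.

[12] S. P. Meyn and R. L. Tweedie, Adv. Appl. Probab. **25**, 518 (1993).

[13] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Chap. 4.

[14] S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence* (Wiley, 1986).
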